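\documentclass{amsart}
\usepackage{times}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{a4wide}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{theointro}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\Pac}{{\mathcal{P}^{\textup{!`}}}}
\newcommand{\TTT}{\mathcal{T}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Bk}{\mathrm{B}_\kappa}
\newcommand{\Ok}{\Omega_\kappa}

\title{Homotopy theory of conilpotent coalgebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
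\subjclass[2020]{Primary 18N40; Secondary 18M70}
\keywords{Model category, coalgebra, Koszul duality, operad.}

\begin{document}

\begin{abstract}
This paper gives a short and elementary proof of Vallette's theorem: conilpotent coalgebras over the Koszul dual cooperad of a Koszul operad form a model category, Quillen equivalent to that of algebras, whose fibrant objects are the quasi-free coalgebras. The main step is one homotopy formula, that of the Poincar\'e lemma. No filtered quasi-isomorphism, cylinder object or transfer theorem for model structures is needed. We also show that the pullback lemma of the original proof fails for some Koszul operads.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Since Quillen's work on rational homotopy theory \cite{Quillen69}, differential graded algebras of one type have been studied through coalgebras of the dual type. Quillen needed connectivity assumptions. Hinich \cite{Hinich01} removed them for Lie algebras, by declaring a map of coalgebras to be a weak equivalence when its cobar construction is a quasi-isomorphism. Lef\`evre-Hasegawa \cite{LH03} did the same for associative algebras. The statement for an arbitrary Koszul operad $\PP$ is the main theorem of Vallette's paper \cite{Vallette}.

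\begin{theointro}[\ref{theo:Main}]
These weak equivalences and the degreewise injections make conilpotent dg $\Pac$-coalgebras into a left proper model category. All its objects are cofibrant, the fibrant ones are exactly the quasi-free coalgebras, and the bar-cobar adjunction is a Quillen equivalence with dg $\PP$-algebras.
\end{theointro}

Two routes to this result are known. The first one \cite{Hinich01, LH03, Vallette} factors a map on the level of algebras and pulls the factorization back along the unit $X\to \Bk\Ok X$. It rests on a pullback lemma \cite[Lemma~B.1]{Vallette}, treated with nested filtrations and spectral sequences. For general Koszul operads this lemma is false as stated, as we show in the appendix. The extension to other twisting morphisms by Drummond-Cole and Hirsh \cite{DCH16} takes Vallette's theorem as an input.

\smallskip

The second route is due to Le Grignou \cite{LeGrignou19}, and it is the closest earlier proof. It covers curved coalgebras too; see \cite{LGRL23} for positive characteristic. It applies the left-induction theorem of \cite{BHKKRS15}, which depends on the work of Makkai and Rosick\'y on locally presentable categories \cite{MR14}. The hypothesis of that theorem is checked with a cylinder object pulled back from algebras, a contracting homotopy, and the theory of filtered quasi-isomorphisms. Fibrant objects are then studied through algebras over a second operad, the cobar construction of the cooperad.

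\smallskip

In the present paper, both factorizations are built directly among coalgebras. Any map $X\to Y$ factors as an injection followed by the projection $Y\times \Pac(V)\to Y$, with $V$ acyclic. A contraction of $V$ extends to a derivation $H$ of the \emph{cobar construction} of this product, and
$$dH+Hd=\text{the number of letters taken in } V\ .$$
So the projection is a weak equivalence. This argument involves no filtration, and it does not require computing the product. The other factorization is the small object argument. Finally, a fibrant coalgebra is quasi-free because one change of variables makes any idempotent of a cofree coalgebra linear. The Koszul property is used just once, in Proposition~\ref{prop:Koszul}.

\medskip

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
\rule{0pt}{10pt} & {\sc Homological step} & {\sc Factorizations}\\
\hline
\cite{Vallette}\rule{0pt}{10pt} & pullback lemma, spectral sequences & pulled back from algebras\\
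\hline
\cite{LeGrignou19}\rule{0pt}{10pt} & cylinder, filtered quasi-isomorphisms & left-induction theorem\\
\hline
Present paper\rule{0pt}{10pt} & one homotopy formula & a product; small object argument\\
\hline
\end{tabular}
\end{center}

\medskip

Several ideas are borrowed. The shape of the two factorizations is that of Getzler and Goerss \cite{GG99}, who treat non-negatively graded coassociative coalgebras up to quasi-isomorphism; see Yalin \cite{Yalin14} for an operadic version. The cardinality argument of Proposition~\ref{prop:Generation} goes back to Bousfield \cite{Bousfield75}. The homotopy formula is the dual of a familiar argument for algebras in characteristic $0$, compare \cite{Hinich97}. The change of variables is the one that H.~Cartan \cite{Cartan86} used for retractions of manifolds. Propositions~\ref{prop:Cofib} and~\ref{prop:Koszul} are known \cite{Vallette, GCTV12}, and we prove them in essentially the usual way. Our contribution is to apply the homotopy formula after the cobar construction, and to show that these few steps give the whole theorem.

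\smallskip

\noindent\textbf{Layout.} Section~\ref{sec:Recollections} states the results that we quote; none of them comes from \cite{Vallette}. Section~\ref{sec:Main} contains the entire proof. Appendix~\ref{app:Pullback}, on which the proof does not depend, gives the counterexample.

\smallskip

\noindent\textbf{Prerequisites.} We assume the basic language of operads \cite{LV12} and of model categories \cite{Hovey99}.

\smallskip

\noindent\textbf{Framework.} The ground field $\KK$ has characteristic $0$. Complexes are $\mathbb{Z}$-graded, differentials have degree $-1$, subspaces are graded, and the Koszul sign rule is in force. All $\Sy$-modules vanish in arity $0$. There is no boundedness or finiteness assumption, and generators of arity $1$ are allowed.

\section{Recollections}\label{sec:Recollections}

In this section, we fix the notation and list the standard facts used in the proof.

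\subsection{Schur functors}
An $\Sy$-module $\MM$ defines the functor $\MM(V):=\bigoplus_{n\ge 1}\MM(n)\otimes_{\Sy_n}V^{\otimes n}$. We call the tensor factors from $V$ \emph{letters}. This functor preserves injections, directed unions, and intersections of two subspaces, as one sees by choosing complements. For dg objects, the K\"unneth formula gives $H(\MM(V))\cong H(\MM)(H(V))$.

For an endomorphism $h$ of $V$, the endomorphism $\id\circ' h$ of $\MM(V)$ applies $h$ to each letter in turn and adds up the results. It commutes, in the graded sense, with every map induced by a map of $\Sy$-modules. The assignment $h\mapsto \id\circ' h$ preserves graded commutators.

\subsection{Koszul duality theory}
Let $\PP=\TTT(E)/(R)$, with $R\subset E\oplus \TTT(E)^{(2)}$, be a quadratic-linear presentation satisfying the minimality and maximality conditions $(ql_1)$ and $(ql_2)$ of \cite[Section~7.8]{LV12}. Dropping the linear part of the relations gives a homogeneous quadratic operad $q\PP$. The Koszul dual dg cooperad $\Pac=(q\Pac,d_\varphi)$ is graded by a \emph{weight}:
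$$\Pac=\bigoplus_{w\ge 0}\Pac^{(w)}, \qquad \Pac^{(0)}=\I, \qquad \Pac^{(1)}=sE\ .$$
Its decomposition map preserves the total weight, and $d_\varphi$ lowers the weight by $1$. The twisting morphism $\kappa:\Pac\to\PP$ is the desuspension $sE\to E$ in weight $1$ and is zero in the other weights.

The operad $\PP$ is \emph{Koszul} when, for each $n\geq 1$, the summand $(q\PP\circ_\kappa q\Pac)^{(n)}$ of total weight $n$ of the Koszul complex of $q\PP$ is acyclic. Let $F_n\PP$ be the image of the trees with at most $n$ vertices. The following result is a tautology for homogeneous presentations.

\begin{theo}[Poincar\'e--Birkhoff--Witt, {\cite[Appendix~A]{GCTV12}}]\label{theo:PBW}
If $\PP$ is Koszul, the canonical morphism of operads $q\PP\to\gr\,\PP$ is an isomorphism.
\end{theo}

\subsection{Coalgebras}
From now on, \emph{coalgebra} means conilpotent dg $\Pac$-coalgebra. This is a coalgebra $\Delta:X\to\Pac(X)$ over the comonad $\Pac(-)$ on chain complexes. We add the word \emph{graded} when differentials are ignored. As for any comonad, colimits exist and are computed on the underlying complexes. Sums and finite intersections of subcoalgebras are subcoalgebras, and so are images of morphisms.

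Let $\pi:\Pac(V)\to V$ be the projection onto weight $0$. The coalgebra $\Pac(V)$ is \emph{cofree}: the assignment $g\mapsto\pi g$ is a bijection from morphisms $X\to\Pac(V)$ to chain maps $X\to V$, with inverse $a\mapsto\Pac(a)\Delta$. The same holds for graded coalgebras and linear maps of degree $0$. A coalgebra is \emph{quasi-free} when it is isomorphic to some $\Pac(V)$ as a graded coalgebra.

\subsection{Bar and cobar constructions}
The cobar construction $\Ok X$ is the free algebra $\PP(X)$, whose differential is the derivation given on generators by
\begin{equation}\label{eq:Cobar}
x\mapsto d_Xx-(\kappa\circ\id)\Delta(x)\ .
\end{equation}
The functor $\Ok$ has a right adjoint $\Bk$, see \cite[Chapter~11]{LV12}. The coalgebra $\Bk A$ is $\Pac(A)$, with a differential that restricts to $d_A$ on $A$. The counit $\varepsilon:\Ok\Bk A\to A$ is the identity on $A\subset \PP(\Pac(A))$. The unit $\upsilon:X\to\Bk\Ok X$ is such that $\pi\upsilon$ is the inclusion $X\subset\PP(X)$.

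For the cofree coalgebra on a complex $M$, Formula~\eqref{eq:Cobar} reads
\begin{equation}\label{eq:CobarCofree}
\Ok\Pac(M)=\big((\PP\circ\Pac)(M),\ \delta\circ\id_M+\id\circ' d_M\big)\ ,
\end{equation}
where $\delta$ is the degree $-1$ endomorphism of the $\Sy$-module $\PP\circ\Pac$ defined by $d_\varphi$ and $\kappa$.

\subsection{Model categories}

\begin{theo}[\cite{Hinich97}]\label{theo:Hinich}
Dg $\PP$-algebras form a model category, with the quasi-isomorphisms as weak equivalences and the surjections as fibrations. If $A'$ is obtained from $A$ by freely adjoining generators whose differentials lie in $A$, then $A\to A'$ is a cofibration.
\end{theo}

For a set $J$ of maps in a cocomplete category, a \emph{relative $J$-cell complex} is a transfinite composite of pushouts of elements of $J$. We use two general facts.

\begin{itemize}
\item[$\diamond$] The small object argument \cite[Theorem~2.1.14]{Hovey99}. Suppose that the sources of the elements of $J$ are small with respect to relative $J$-cell complexes. Then every map factors functorially as a relative $J$-cell complex followed by a map with the right lifting property with respect to $J$.
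\item[$\diamond$] A model category whose objects are all cofibrant is left proper \cite[Corollary~13.1.3]{Hirschhorn03}.
\end{itemize}

\section{Model category structure for coalgebras}\label{sec:Main}

\subsection{Main theorem}

\begin{defi}
A morphism $f$ of coalgebras is
\begin{itemize}
\item[$\diamond$] a \emph{weak equivalence} if $\Ok f$ is a quasi-isomorphism;
\item[$\diamond$] a \emph{cofibration} if it is injective in each degree;
\item[$\diamond$] a \emph{fibration} if it has the right lifting property with respect to the \emph{acyclic cofibrations}, that is, the cofibrations which are weak equivalences.
\end{itemize}
\end{defi}

\begin{theo}[{\cite[Theorem~2.1]{Vallette}}]\label{theo:Main}
Let $\PP$ be a Koszul operad.
\begin{enumerate}
\item These three classes make conilpotent dg $\Pac$-coalgebras into a model category.
\item All its objects are cofibrant, and it is left proper. Its fibrant objects are exactly the quasi-free coalgebras.
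\item The adjunction $\Ok\dashv\Bk$ is a Quillen equivalence between this model category and that of dg $\PP$-algebras.
\end{enumerate}
\end{theo}

\subsection{Weight filtration}

For a graded coalgebra $Y$, write $\Delta=\sum_w\Delta_w$, with $\Delta_w:Y\to\Pac^{(w)}(Y)$. Thus $\Delta_0=\id$. Set
$$\bar\Delta:=\Delta-\Delta_0\qquad\text{and}\qquad F_nY:=\Delta^{-1}\big(\Pac^{(\le n)}(Y)\big)\ .$$
One has $F_{-1}Y=0$ and $\bigcup_nF_nY=Y$. Morphisms preserve this filtration, and $F_nX=X\cap F_nY$ for a subcoalgebra $X\subset Y$. In the dg case, each $F_nY$ is a subcomplex, being the preimage of a subcomplex under a chain map.

\begin{lemm}\label{lemm:Filtration}
Any coalgebra $Y$ satisfies $\bar\Delta(F_nY)\subset\Pac(F_{n-1}Y)$. It is the directed union of its finite-dimensional subcoalgebras.
\end{lemm}

\begin{proof}
Let $y\in F_nY$ be homogeneous. By coassociativity, $\Pac(\Delta)\Delta(y)$ has total weight at most $n$. So for $w\ge1$, the element $\Pac^{(w)}(\Delta)\Delta_w(y)$ lies in
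$$\Pac^{(w)}\big(\Delta(Y)\big)\cap\Pac^{(w)}\big(\Pac^{(\le n-1)}(Y)\big)=\Pac^{(w)}\big(\Delta(F_{n-1}Y)\big)\ .$$
Since $\Delta$ is injective, this proves the first claim.

The element $\bar\Delta(y)$ therefore involves finitely many letters of $F_{n-1}Y$. By induction on $n$, they lie in a finite-dimensional subcoalgebra $S$. Then $S+\KK y+\KK\, dy$ is a finite-dimensional subcoalgebra containing $y$.
\end{proof}

It follows that any inclusion $X\subset Y$ is the union of a chain of subcoalgebras $X=X_{-1}\subset X_0\subset X_1\subset\cdots$, where
\begin{equation}\label{eq:Chain}
X_n:=X+F_nY\qquad\text{satisfies}\qquad\bar\Delta(X_n)\subset\Pac(X_{n-1})\ .
\end{equation}
In particular, every subspace between $X_{n-1}$ and $X_n$ is a graded subcoalgebra.

\subsection{Cofibrations}

\begin{prop}\label{prop:Cofib}
The functor $\Ok$ preserves cofibrations and acyclic cofibrations. Acyclic cofibrations of coalgebras are stable under pushouts and transfinite composites.
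\end{prop}

\begin{proof}
Refine the chain~\eqref{eq:Chain} by inserting $\{x\in X_n \mid dx\in X_{n-1}\}$ between $X_{n-1}$ and $X_n$. Each step $T\subset T'$ of the new chain satisfies $dT'\subset T$ and $\bar\Delta(T')\subset\Pac(T)$. By~\eqref{eq:Cobar}, the algebra $\Ok T'$ is obtained from $\Ok T$ by freely adjoining generators whose differentials lie in $\Ok T$. So $\Ok X\to\Ok Y$ is a countable composite of cofibrations, hence a cofibration. Weak equivalences are preserved by definition.

The last claim holds because $\Ok$ preserves colimits, and because injections of complexes and acyclic cofibrations of algebras are both stable under these two operations.
\end{proof}

Fix an infinite cardinal $\lambda\ge\dim\bigoplus_n\PP(n)$, and call a vector space \emph{small} if its dimension is at most $\lambda$. If a coalgebra $S$ is small, then so is $\Ok S$. Let $J$ be a set of representatives for the isomorphism classes of acyclic cofibrations with small target.

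\begin{prop}\label{prop:Generation}
The acyclic cofibrations are exactly the relative $J$-cell complexes.
\end{prop}

\begin{proof}
Relative $J$-cell complexes are acyclic cofibrations by Proposition~\ref{prop:Cofib}. Conversely, let $X\subset Y$ be an acyclic cofibration and let $y\in Y$. For a subcoalgebra $S\subset Y$, consider the quotient complex
$$Q(S):=\Ok S/\Ok(X\cap S)\ .$$
The functor $Q$ takes directed unions to colimits, and $Q(Y)$ is acyclic. By Lemma~\ref{lemm:Filtration}, each homology class of $Q(S)$ therefore vanishes in $Q(S+T)$ for some finite-dimensional subcoalgebra $T$. When $S$ is small, we add one such $T$ for each element of a basis of $H(Q(S))$. This gives a small $S'\supset S$ such that $H(Q(S))\to H(Q(S'))$ is zero.

Start with a finite-dimensional subcoalgebra containing $y$, iterate this construction countably many times, and let $S$ be the union. Then $S$ is small and $Q(S)$ is acyclic, so $X\cap S\subset S$ is isomorphic to an element of $J$. The inclusion $X\subset X+S$ is a pushout of it, and $y\in X+S$.

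We repeat this step transfinitely, taking unions at limit ordinals. At each stage $X'$, the inclusion $X\subset X'$ is a relative $J$-cell complex. So $X'\subset Y$ is again an acyclic cofibration, by the two out of three property of quasi-isomorphisms. We can thus enlarge $X'$ until it is equal to $Y$.
\end{proof}

\subsection{Limits and acyclic fibrations}

Let $M$ be a complex, and let $p_i:M\to Y_i$ be a family of chain maps whose targets are coalgebras. Consider the subcomplex
$$L:=\big\{z\in\Pac(M)\ \big|\ \Pac(p_i)(z)=\Delta\, p_i\pi(z)\ \text{for all } i\big\}\ .$$
Let $Z$ be the largest graded subcoalgebra of $\Pac(M)$ contained in $L$, that is, the sum of all of them.

\begin{lemm}\label{lemm:Limits}
The subspace $Z$ is a subcoalgebra. The assignment $g\mapsto\pi g$ identifies the morphisms $T\to Z$ with the chain maps $a:T\to M$ for which every $p_ia$ is a morphism of coalgebras.
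\end{lemm}

\begin{proof}
Since $\Delta d=(d_\varphi\circ\id+\id\circ' d)\Delta$, the subspace $Z+dZ$ of $L$ is a graded subcoalgebra. So $dZ\subset Z$ by maximality. The morphism $\Pac(a)\Delta:T\to\Pac(M)$ lands in $L$ if and only if $\Pac(p_ia)\Delta=\Delta\, p_ia$ for all $i$. In this case it lands in $Z$, because its image is a subcoalgebra.
\end{proof}

The next proposition is the heart of the proof.

\begin{prop}\label{prop:Euler}
For any coalgebra $Y$ and any acyclic complex $V$, the projection $q:Y\times\Pac(V)\to Y$ is a weak equivalence. It has the right lifting property with respect to all cofibrations.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lemm:Limits} to $M:=Y\oplus V$ and to the single map $p:M\to Y$ given by the projection. A morphism $T\to Z$ is then a pair made of a morphism $T\to Y$ and a chain map $T\to V$. So $Z$ is the product $Y\times\Pac(V)$, and $q=p\pi$. Choose $h:V\to V$ of degree $1$ with $dh+hd=\id_V$.

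The lifting property amounts to extending a chain map $b:T\to V$ along an injection $T\subset T'$. Extend $hb$ to a linear map $c:T'\to V$ of degree $1$. Then $dc+cd$ is a chain map which extends $b$.

Now extend $h$ by zero on $Y$, and consider the operator $\theta:=\id\circ' h$ on $\Pac(M)$. Since $ph=0$, both $\Pac(p)\theta$ and $p\pi\theta$ vanish, so $\theta$ takes its values in $L$. Since $\Delta\theta=(\id\circ'\theta)\Delta$, the subspace $Z+\theta Z$ of $L$ is a graded subcoalgebra. Hence $\theta Z\subset Z$.

The operator $H:=\id\circ' h$ on $\Ok\Pac(M)=(\PP\circ\Pac)(M)$ is the derivation which extends $\theta$. So it preserves the subcomplex $\Ok Z=\PP(Z)$. It anticommutes with the term $\delta\circ\id_M$ of~\eqref{eq:CobarCofree}, and therefore
$$dH+Hd=\id\circ'(d_Mh+hd_M)=:N\ .$$
Since $d_Mh+hd_M$ is the projection onto $V$, the operator $N$ multiplies a monomial by its number of letters in $V$. It is diagonalizable, it commutes with $d$ and $H$, and it preserves $\Ok Z$. So the complex $\Ok Z$ is the direct sum of the eigenspaces of $N$. For $n\ge1$, the eigenspace of eigenvalue $n$ is contracted by $H/n$.

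The remaining eigenspace is $\PP\big(Z\cap\Pac(Y)\big)$. The pair $(\id_Y,0)$ defines a section $\sigma:Y\to Z$ of $q$, with image $\Delta(Y)\subset\Pac(Y)$. Conversely, any $z\in L\cap\Pac(Y)$ satisfies $z=\Delta\pi(z)$. So $Z\cap\Pac(Y)=\sigma(Y)$, and $\Ok\sigma$ is an isomorphism onto the eigenspace of eigenvalue $0$. Hence $\Ok\sigma$ is a quasi-isomorphism, and so is its left inverse $\Ok q$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:Main}--(1)}

\begin{proof}\leavevmode
\begin{itemize}
\item[(MC\,1)] [\emph{Limits and colimits}] Colimits are those of complexes. The limit of a diagram $(Y_i)$ is given by Lemma~\ref{lemm:Limits}, applied to the limit $M$ of the underlying complexes and to its projections $p_i:M\to Y_i$.

\item[(MC\,2)] [\emph{Two out of three}] This is inherited from quasi-isomorphisms through $\Ok$.

\item[(MC\,3)] [\emph{Retracts}] Injections, quasi-isomorphisms, and classes defined by a lifting property are stable under retracts.

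\item[(MC\,5)] [\emph{Factorization}] Let $f:X\to Y$ be a morphism. Let $j:X\to V$ be the inclusion of the complex $X$ into the cone of its identity. In the functorial factorization
$$X\xrightarrow{\ (f,j)\ }Y\times\Pac(V)\xrightarrow{\ q\ }Y\ ,$$
the first map is injective because $j$ is. The second one is an acyclic fibration by Proposition~\ref{prop:Euler}.

\noindent For the other factorization, note that a morphism from a small coalgebra to the union of a chain, indexed by an ordinal of cofinality greater than $\lambda$, lands in one term of the chain. So the small object argument applies to $J$. It writes $f$ as a relative $J$-cell complex followed by a map with the right lifting property with respect to $J$, hence with respect to all relative $J$-cell complexes. By Proposition~\ref{prop:Generation}, these two maps are an acyclic cofibration and a fibration.

\item[(MC\,4)] [\emph{Lifting}] One half is the definition of fibrations. For the other half, let $f$ be an acyclic fibration and write $f=qi$ with $i=(f,j)$ as above. By (MC\,2), the cofibration $i$ is acyclic. So there is a morphism $r$ with $ri=\id$ and $fr=q$. Thus $f$ is a retract of $q$, and it inherits the right lifting property with respect to cofibrations from Proposition~\ref{prop:Euler}.\qedhere
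\end{itemize}
\end{proof}

\subsection{Quasi-free coalgebras}

On a cofree graded coalgebra $\Pac(V)$, the map $\Delta$ preserves the total weight and satisfies $\Pac(\pi)\Delta=\id$. So $F_n\Pac(V)=\Pac^{(\le n)}(V)$. In particular, $F_0\Pac(V)=V$ and $\gr_n\Pac(V)=\Pac^{(n)}(V)$.

\begin{lemm}\label{lemm:Linear}\leavevmode
\begin{enumerate}
\item Let $g:\Pac(V)\to\Pac(W)$ be a morphism of graded coalgebras, with restriction $g_0:V\to W$. Then $\gr_n\, g=\Pac^{(n)}(g_0)$. So $g$ is invertible if $g_0$ is.
\item Let $(\Pac(V),d)$ be a quasi-free coalgebra, and let $d_V$ be the restriction of $d$ to $V$. Then $\gr_n\, d=\id\circ' d_V$.
\end{enumerate}
\end{lemm}

\begin{proof}
One has
$$g=\Pac(\pi g)\Delta\qquad\text{and}\qquad d=\Pac(\pi)\Delta d=d_\varphi\circ\id_V+\Pac(\pi)(\id\circ' d)\Delta\ .$$
The term $d_\varphi\circ\id_V$ lowers the weight. So does every term in which $\pi g$ or $\pi d$ is applied to an element of positive weight. The terms that remain are $\Pac(g_0)$ and $\id\circ' d_V$.
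\end{proof}

\begin{prop}\label{prop:Koszul}
For any quasi-free coalgebra $X=(\Pac(V),d)$, the inclusion $(V,d_V)\subset\Ok X$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
Let $G_n\subset\Ok X=\PP(\Pac(V))$ be spanned by the monomials whose label in $\PP$ lies in $F_a\PP$ and whose labels in $\Pac$ have total weight $b$, with $a+b\le n$. Then $G_0=V$ and $\bigcup_nG_n=\Ok X$.

The first term of~\eqref{eq:Cobar} preserves $a$ and does not increase $b$. The second one changes $(a,b)$ into $(a+1,b-1)$, and it is given, up to sign, by the formula of the Koszul differential. So each $G_n$ is a subcomplex. Theorem~\ref{theo:PBW} and Lemma~\ref{lemm:Linear}--(2) identify $G_n/G_{n-1}$ with the value of the dg $\Sy$-module $(q\PP\circ_\kappa q\Pac)^{(n)}$ on the complex $(V,d_V)$. For $n\ge1$, it is acyclic by the Koszul property and the K\"unneth formula. Hence each inclusion $V\subset G_n$ is a quasi-isomorphism, and so is their union.
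\end{proof}

\begin{coro}\label{coro:Unit}
For any dg $\PP$-algebra $A$, the coalgebra $\Bk A$ is fibrant and the counit $\varepsilon:\Ok\Bk A\to A$ is a quasi-isomorphism. For any coalgebra $X$, the unit $\upsilon:X\to\Bk\Ok X$ is an acyclic cofibration.
\end{coro}

\begin{proof}
The algebra $A$ is fibrant and $\Ok$ preserves acyclic cofibrations, so $\Bk A$ is fibrant by adjunction. The counit is left inverse to the quasi-isomorphism $A\subset\Ok\Bk A$ of Proposition~\ref{prop:Koszul}. The unit is injective because $\pi\upsilon$ is. It is a weak equivalence because $\varepsilon\,\Ok(\upsilon)=\id_{\Ok X}$.
\end{proof}

\subsection{Fibrant and cofibrant objects}

\begin{proof}[Proof of Theorem~\ref{theo:Main}--(2)]
Every map $0\to X$ is injective. So all objects are cofibrant, and the model category is left proper.

Let $X$ be a coalgebra. Set $W:=\Ok X$ and $Y:=\Bk W=(\Pac(W),d)$, and view $X$ as a subcoalgebra of $Y$ through $\upsilon$. By Corollary~\ref{coro:Unit}, the coalgebra $X$ is fibrant if and only if this inclusion admits a retraction $r:Y\to X$.

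\smallskip

Suppose first that $r$ exists. Then $e:=\upsilon r$ is an idempotent endomorphism of $\Pac(W)$, and it restricts to an idempotent $e_0$ of $W$. Let $u$ be the endomorphism of the graded coalgebra $\Pac(W)$ defined by
$$\pi u:=e_0\,\pi\, e+(\id-e_0)\,\pi\,(\id-e)\ .$$
Its restriction to $W$ is $e_0^2+(\id-e_0)^2=\id$, so $u$ is invertible by Lemma~\ref{lemm:Linear}--(1). Moreover,
$$\pi ue=e_0\pi e=e_0\pi u=\pi\,\Pac(e_0)\,u\ ,$$
and so $ue=\Pac(e_0)u$. Hence $u$ maps the image $X$ of $e$ isomorphically onto the image $\Pac(e_0W)$ of $\Pac(e_0)$. This shows that $X$ is quasi-free.

\smallskip

Suppose now that $X=(\Pac(V),d)$ is quasi-free. We construct $r$ by induction along the chain $X_n=X+F_nY$ of~\eqref{eq:Chain}, starting from the identity of $X_{-1}=X$. By Lemma~\ref{lemm:Linear}, the complex
$$X_n/X_{n-1}\cong F_nY/(F_nX+F_{n-1}Y)$$
is the cokernel of $\Pac^{(n)}(\upsilon_0):\Pac^{(n)}(V)\to\Pac^{(n)}(W)$. The map $\upsilon_0:V\to W$ is the injective quasi-isomorphism of Proposition~\ref{prop:Koszul}. So this cokernel is acyclic, and we can write
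$$X_n=X_{n-1}\oplus U\oplus dU\ ,\qquad\text{with } d \text{ injective on } U\ .$$
Let $r$ be given on $X_{n-1}$. Since $X$ is cofree as a graded coalgebra, $r$ extends to a morphism of graded coalgebras $X_{n-1}\oplus U\to X$: it suffices to extend $\pi r$ by zero on $U$. Setting $r(dx):=d\,r(x)$ for $x\in U$ then defines a chain map $r:X_n\to X$. The two chain maps $\Delta r$ and $\Pac(r)\Delta$ agree on $X_{n-1}\oplus U$, hence also on $dU$. So $r$ is a morphism of coalgebras on $X_n$, which completes the induction.
\end{proof}

\subsection{Quillen equivalence}

\begin{proof}[Proof of Theorem~\ref{theo:Main}--(3)]
The functor $\Ok$ is left Quillen by Proposition~\ref{prop:Cofib}. The adjoint of a morphism $g:X\to\Bk A$ is $\varepsilon\,\Ok(g):\Ok X\to A$, and $\varepsilon$ is a quasi-isomorphism by Corollary~\ref{coro:Unit}. So $g$ is a weak equivalence if and only if its adjoint is a quasi-isomorphism.
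\end{proof}

\appendix

\section{A counterexample to the pullback lemma}\label{app:Pullback}

Let $D$ be a coalgebra and let $p:A\to\Ok D$ be a surjective morphism of dg $\PP$-algebras. Lemma~B.1 of \cite{Vallette} asserts that the projection
$$j:\ \Bk A\times_{\Bk\Ok D}D\longrightarrow\Bk A$$
is an acyclic cofibration, and both factorizations are deduced there from this assertion. The following example explains why we construct them differently.

\begin{prop}
Let $\PP$ be the free operad on one binary operation of degree $0$ without symmetry. There exist $D$ and $p$ for which $j$ is not a weak equivalence. For this Koszul operad, the model category of Theorem~\ref{theo:Main} is not right proper.
\end{prop}

\begin{proof}
Here $\Pac=\I\oplus sE$. For an algebra $A$ concentrated in degree $0$, one has $\Bk A=A\oplus s(A\otimes A)$, and the differential sends $s(a\otimes b)$ to $\pm ab$.

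Let $D:=\KK y$, in degree $0$, with $\bar\Delta=0$. Then $\Ok D$ is the free algebra on $y$, and $\upsilon(y)=y$. Let $A:=\KK x\oplus\Ok D$, where $x$ has degree $0$ and $xA=Ax=0$, and let $p$ be the projection.

The pullback $Z$ is the largest subcoalgebra of $\Bk A$ that $\Bk p$ maps into $\KK y$. Its degree $0$ part is spanned by $x$ and $y$. Its degree $1$ part consists of the tensors in these two letters which are killed by $p\otimes p$. So $Z$ has the basis
$$x,\quad y,\quad s(x\otimes x),\quad s(x\otimes y),\quad s(y\otimes x)\ ,$$
and its differential is zero. Therefore $H_0(\Ok Z)$ is the free algebra on $x$ and $y$, modulo the ideal generated by $xx$, $xy$ and $yx$. The monomial $x(yy)$ contains none of these three products as a subterm, so its class is not zero. Its image in $A$ under $\varepsilon\,\Ok(j)$ is zero. Since $\varepsilon$ is a quasi-isomorphism, $\Ok j$ is not one.

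Finally, $j$ is the pullback of the weak equivalence $\upsilon$ along the fibration $\Bk p$, so right properness fails.
\end{proof}

\end{document}
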